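\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hW}{\widehat{W}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Prescribing the zeros of a Dirichlet series]{Prescribing the zeros of a Dirichlet series in its half plane of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.\ Balazard asked whether an ordinary Dirichlet series can have exactly one zero in its half plane of convergence. We study which sets can be the exact zero set there, and show that the freedom to prescribe zeros ends at a power of $\log T$.

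A set with given real parts and independent random ordinates is almost surely not the zero set of a series converging on $\Re s>0$, unless its counting function satisfies $N(\sigma,T)\ll(\log T)^{1/\sigma-2+\eps}$. Using the Riemann hypothesis, we prove a converse, with the same exponent for $\sigma\le1/4$ and a positive exponent for every $\sigma<1/2$. We also determine all zero sets that are finite in each smaller half plane, and construct completely multiplicative $\pm1$-valued functions with prescribed zeros.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BV}, Broucke and Vindas refined the probabilistic construction of Beurling primes due to Diamond, Montgomery, and Vorhauer \cite{DMV}. They applied it to a question of Balazard (cf.\ \cite[Open Problem 24]{MVo}): can a Dirichlet series vanish exactly once in its half plane of convergence? They answered it for series with real frequencies.

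\begin{theorem}[Broucke, Vindas \cite{BV}]
\label{th: BV}
Some general Dirichlet series $\sum_k a_kn_k^{-s}$ with $a_k\in\{-1,0,1\}$ has abscissa of convergence $1/2$ and vanishes on $\Re s>1/2$ only at $s=1$.
\end{theorem}

For ordinary series the question was settled in 2026 as a by-product of work on the zeta function. The zero-free half plane from \cite{OpenAI} makes $1/\zeta(s)$ an example, and by the Riemann hypothesis (RH), established in \cite{Alpoge} (see also \cite{Liu}), its abscissa is $1/2$.

Balazard's question is the first case of a Weierstrass problem for Dirichlet series. Write $s=\sigma+\I t$ and $\rho=\beta+\I\gamma$. We call a multiset $Z$ in $\sigma>0$ a \emph{zero set} if some series $\sum_{n\ge1}a_nn^{-s}$ converges for $\sigma>0$ and its zeros there, with multiplicities, are exactly the points of $Z$. Which multisets are zero sets? If analytic continuation is required in place of convergence, there is almost no constraint, as is shown by the work of Seip \cite{Seip} and of Bochkov and Romanov \cite{BR} on Helson zeta functions. For convergent series, the classical constraint is that there are $O(T\log T)$ zeros with $\beta\ge\delta>0$ and $|\gamma|\le T$.

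We show that a typical set has to be far thinner than that, and that suitably thin infinite sets do occur. Fix sequences $\beta_j>0$ and $T_j\ge3$ for which
\[
N(\sigma,T)=\#\{j:\ \beta_j\ge\sigma,\ T_j\le T\}
\]
is finite for all $\sigma>0$ and $T$. Let $\gamma_j$ be independent random variables, with $\gamma_j$ uniformly distributed on $[T_j,2T_j]$. The following theorem is our main result.

\begin{theorem}
\label{th: main}
Let $Z=\{\beta_j+\I\gamma_j\}_{j=1}^{\infty}$.
\begin{enumerate}
\item[(i)] Almost surely $Z$ is not a zero set, unless
\begin{equation}
\label{eq: necessary}
N(\sigma,T)\ll_{\sigma,\eps}(\log T)^{\frac1\sigma-2+\eps}\qquad\text{for all }\sigma,\eps>0.
\end{equation}
\item[(ii)] \textup{(RH)} Almost surely $Z$ is a zero set if
\begin{equation}
\label{eq: sufficient}
N(\sigma,T)\ll_{\sigma,\eps}(\log T)^{\kappa(\sigma)+\eps}\quad\text{for all }\sigma,\eps>0,\qquad
\kappa(\sigma)=\frac{1-2\sigma}{\max\{\sigma,\,3\sigma-\frac12\}}.
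\end{equation}
The series can be chosen with multiplicative coefficients and with abscissa of convergence exactly $0$.
\end{enumerate}
In particular, if $\limsup\beta_j\le1/4$, then $Z$ is a zero set with probability $1$ or $0$ according as \eqref{eq: necessary} holds or fails.
\end{theorem}

The proof of RH has been checked by machine but, to our knowledge, has not yet been refereed. We use it only in Lemma \ref{lem: RH}. The statements marked (RH), and the ``probability $1$'' assertion above, depend on it and may be read as conditional.

Some assumption on the ordinates is needed in (i), since $1-2^{\beta-s}$ has $\asymp T$ zeros on the line $\sigma=\beta$. Part (i) says that a zero set denser than \eqref{eq: necessary} can exist only through correlations among its ordinates. The exponents in (i) and (ii) agree for $\sigma\le1/4$ and at $\sigma=1/2$, and both conditions exclude points with $\beta>1/2$. We have not determined the exact exponent for $1/4<\sigma<1/2$, where the two differ by a factor less than $2$ (see Remark \ref{rem: gap}).

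Section \ref{sec: criterion} reduces the problem to an approximation problem for Dirichlet polynomials, and Theorem \ref{th: main} is proved in Sections \ref{sec: necessary} and \ref{sec: sufficient}. The exponent arises as follows. An isolated zero with real part $\sigma$ and height $T$ must already show in the coefficients of the logarithmic derivative near $x=(\log T)^{1/\sigma}$, and these coefficients can account for only $x^{1-2\sigma}$ independent zeros. The detection of isolated zeros by very short polynomials is an idea used by Maynard and Pratt \cite{MP} for the zeta function. Our series are infinite products of shifts of $1/\zeta$, each deprived of its first Euler factors. The device of switching on each factor only beyond a certain point goes back to \cite{DMV}.

In Section \ref{sec: applications} we give two applications in which the zeros are not random. The first is the general form of Balazard's question.

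\begin{corollary}[RH]
\label{cor: finite}
A multiset in $\sigma>0$ with finitely many points in each half plane $\sigma\ge\delta>0$ is a zero set if and only if it lies in $0<\sigma\le1/2$.
\end{corollary}

For a finite set this follows readily from RH and the classical theory of the order of a Dirichlet series, and we claim no novelty in that case. The second application is an analog of Theorem \ref{th: BV} for ordinary series with arbitrarily placed zeros. A related construction under RH, aimed at a conjecture of Helson, is due to Broucke, Kouroupis, and Perfekt \cite{BKP}.

\begin{corollary}[RH]
\label{cor: signs}
Let $Z$ be a multiset in $1/2<\sigma<1$ that is invariant under conjugation and finite in each half plane $\sigma\ge1/2+\delta$. There is a completely multiplicative $\chi:\mathbb{N}\to\{-1,1\}$ such that $\sum\chi(n)n^{-s}$ has abscissa of convergence $1/2$ and its zeros in $\sigma>1/2$ are exactly $Z$.
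\end{corollary}

\section{A criterion for zero sets}
\label{sec: criterion}

This section is unconditional. Put $\ell(t)=\log(|t|+3)$ and $\widehat w(s)=\int_0^\infty w(u)u^{s-1}\dif u$. Fix a smooth $W\ge0$ supported on $[1/2,2]$ and equal to $1$ on $[1,3/2]$. Then $\hW$ is entire and decays rapidly on vertical strips, and $\hW(\sigma)\ge\log(3/2)>2/5$ for $\sigma\ge0$. We shall use the mean value theorem \cite{MVHilbert}: if the numbers $\log\lambda$ are at least $\Delta$ apart, then for any interval $I$
\begin{equation}
\label{eq: MVT}
\int_I\Big|\sum_\lambda d_\lambda\lambda^{-\I t}\Big|^2\dif t=\big(|I|+O(1/\Delta)\big)\sum_\lambda|d_\lambda|^2 .
\end{equation}

For a multiset $Z$ in $\sigma>0$, let $n_\delta(t)$ count its points with $\beta\ge\delta$ and $|\gamma-t|\le1$, and let $N_Z(\delta,T)$ count those with $\beta\ge\delta$ and $|\gamma|\le T$. We call $Z$ \emph{admissible} if its real parts are bounded, say by $B\ge1$, and $n_\delta(t)\ll_\delta\ell(t)$ for every $\delta>0$. Given an admissible $Z$ and coefficients $b_\lambda$, set
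\[
\Phi_{x,\delta}(t)=\sum_{\rho\in Z,\ \beta\ge\delta}x^{\rho-\I t}\,\hW(\rho-\I t),\qquad
D_x(t)=\sum_\lambda b_\lambda\lambda^{-\I t}\,W(\lambda/x).
\]
We say that the coefficients \emph{fit} $Z$ if, for every $\delta>0$,
\begin{equation}
\label{eq: fit}
D_x(t)=\Phi_{x,\delta}(t)+O_\delta\big(x^\delta\ell(t)\big)\qquad(x\ge1,\ t\in\mathbb{R}).
\end{equation}
Changing finitely many coefficients does not affect this property.

\begin{proposition}
\label{prop: converse}
Suppose that $\{b_n\}_{n=2}^\infty$ fits the admissible multiset $Z$. Then
\[
f(s)=\exp\Big(-\sum_{n\ge2}\frac{b_n}{\log n}\,n^{-s}\Big)
\]
extends analytically to $\sigma>0$, and its zeros there are exactly $Z$. If moreover $n_\delta(t)=o(\ell(t))$ for every $\delta>0$, the Dirichlet series of $f$ converges for $\sigma>0$.
\end{proposition}

\begin{proof}
We have $D_x(t)\ll x^B\ell(t)$, so $b_n\ll n^{B+1}$ by \eqref{eq: MVT}. Hence $G(s)=f'(s)/f(s)=\sum b_nn^{-s}$ and the series of $f$ converge absolutely for $\sigma\ge A=B+3$. For $\Re w\ge A$ we have $\hW(w)G(w+\I t)=\int_1^\infty D_x(t)x^{-w-1}\dif x$. For $X\ge1$ and small $\delta>0$, it follows that
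\begin{multline*}
\hW(w)G(w+\I t)=\int_1^X\frac{D_x(t)}{x^{w+1}}\dif x+\sum_{\beta\ge\delta}\hW(\rho-\I t)\frac{X^{\rho-\I t-w}}{w+\I t-\rho}\\
+\int_X^\infty\frac{D_x(t)-\Phi_{x,\delta}(t)}{x^{w+1}}\dif x .
\end{multline*}
The right-hand side is meromorphic for $\Re w>\delta$. Here $t$ and $\delta$ are arbitrary, and $\hW(w)\neq0$ for real $w>0$. Thus $G$ is meromorphic on $\sigma>0$, and its poles are simple and located at the points of $Z$, with residues equal to the multiplicities. This proves the first assertion.

Under the additional hypothesis, $Q(t)=\sum_{\beta\ge\delta}(1+|t-\gamma|)^{-2}$ is $o(\ell(t))$. Taking $w=\sigma\in[2\delta,A]$ above gives
\[
G(s)=\sum_{\beta\ge\delta,\ |\gamma-t|\le1}\frac1{s-\rho}+O_X\big(1+Q(t)\big)+O\big(X^{-\delta}\ell(t)\big),
\]
where the last constant does not depend on $X$. We integrate the real part from $\sigma$ to $A$, with $t$ not an ordinate. Since $\log|s-\rho|-\log|A+\I t-\rho|$ is bounded above, we get
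\[
\log|f(s)|\le O_X\big(1+Q(t)\big)+O\big(X^{-\delta}\ell(t)\big).
\]
As $X$ is arbitrary, $f(s)\ll(|t|+1)^\eps$ on $\sigma\ge2\delta$ for every $\eps>0$. Apply Perron's formula at a half-integer $y$, truncated at height $y^{A+1}$, and move the contour to $\sigma=2\delta$. This shows that the coefficients of $f$ satisfy $\sum_{n\le y}a_n\ll y^{3\delta}$, so the series converges for $\sigma>0$.
\end{proof}

In the other direction we must allow $a_1=0$, in which case the logarithmic derivative may have non-integral frequencies. Let $\MS_m$ be the multiplicative semigroup generated by the fractions $n/m$ with $n>m$. An element not exceeding $u$ is a product of $O_m(\log u)$ generators, so these elements have a common denominator $m^k\le u^{C}$, where $C=C(m)$. There are therefore at most $u^{C+1}$ of them, and their logarithms are $\gg u^{-C-1}$ apart.

\begin{lemma}
\label{lem: explicit}
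Let $f(s)=\sum_{n\ge m}a_nn^{-s}$, $a_m\ne0$, converge for $\sigma>0$, and let $Z$ be its zero set. Put $g(s)=m^sf(s)/a_m$, and write $g'(s)/g(s)=\sum_{\lambda\in\MS_m}b_\lambda\lambda^{-s}$, which converges absolutely for large $\sigma$. Then $Z$ is admissible and $\{b_\lambda\}$ fits $Z$.
\end{lemma}

\begin{proof}
For some $A$ we have $|g-1|\le1/2$ on $\sigma\ge A-1$, and $g(s)\ll|t|+1$ on $\sigma\ge\delta/2$. Jensen's inequality and Landau's lemma on the logarithmic derivative \cite[Lemmas 6.1 and 6.3]{MVbook}, applied in discs centered at $A+\I t$, show that $Z$ is admissible and that
\[
\frac{g'}{g}(s)=\sum_{\beta\ge\delta,\ |\gamma-t|\le1}\frac1{s-\rho}+O_\delta\big(\ell(t)\big),\qquad2\delta\le\sigma\le A .
\]
In particular, the integral of $|g'/g|$ over the rectangle $[2\delta,3\delta]\times[v,v+1]$ is $O(\ell(v))$. By Mellin inversion,
\[
D_x(t)=\frac1{2\pi\I}\int_{A-\I\infty}^{A+\I\infty}\frac{g'}{g}(w+\I t)\,x^w\,\hW(w)\dif w .
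\]
By averaging, there is a line $\Re w=\sigma_0\in[2\delta,3\delta]$, free of poles, on which the integral is $O(x^{3\delta}\ell(t))$. We move the contour there. The zeros with $\beta\ge3\delta$ contribute $\Phi_{x,3\delta}(t)$, and those with $\sigma_0<\beta<3\delta$ contribute $O(x^{3\delta}\ell(t))$. This is \eqref{eq: fit} with $3\delta$ in place of $\delta$.
\end{proof}

When there are few zeros, the coefficients are small in mean square and the non-integral frequencies can be discarded.

\begin{proposition}
\label{prop: thin}
In Lemma \ref{lem: explicit}, suppose that for each $\delta>0$ there is $\eta>0$ with $N_Z(\delta,T)\ll T^{1-\eta}$. Then the coefficients $\{b_n\}_{n=2}^\infty$ with integral index already fit $Z$, and
\begin{equation}
\label{eq: l2}
\sum_{\lambda\le x}|b_\lambda|^2\ll_\eps x^\eps .
\end{equation}
Furthermore, $Z$ lies in $\sigma\le1/2$.
\end{proposition}

\begin{proof}
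On $[0,T]$, the function $|\Phi_{x,\delta}|$ has supremum $O(x^B\log T)$ and integral $O(x^BT^{1-\eta})$. Take $T=(2x)^K$ with $K$ large. By \eqref{eq: MVT} and \eqref{eq: fit},
\[
\sum_{x\le\lambda\le3x/2}|b_\lambda|^2\ll\frac1T\int_0^T|D_x(t)|^2\dif t\ll x^{2B}T^{-\eta}\log T+x^{2\delta}\log^2T\ll x^{3\delta},
\]
which gives \eqref{eq: l2}.

Write $\log g(s)=\sum c_\lambda\lambda^{-s}$, so that $b_\lambda=-c_\lambda\log\lambda$. Fix $x$, and take $y\ge m$ so large that the elements of $\MS_m$ up to $2x$ involve only primes $p\le y$. For a rational number $\lambda=\prod_{p\le y}p^{v_p(\lambda)}$, put $z^\lambda=\prod_{p\le y}z_p^{v_p(\lambda)}$, and let $\sum'$ denote summation over such numbers. Since $a_n\ll_\eps n^\eps$, the function $F(z)=\sum'a_nz^n$ is holomorphic on the open unit polydisc.

Primes larger than $y$ occur in $\MS_m$ only with non-negative exponents, so deleting the terms that involve them is compatible with multiplication. Consequently
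\[
F(z)=a_mz^m\exp\Big({\sum}'c_\lambda z^\lambda\Big)
\]
as a formal identity. It also holds on the torus $|z_p|=p^{-\eps}$. Indeed, the last series converges absolutely there, by \eqref{eq: l2} and because it has $O((\log2u)^{\pi(y)})$ terms with $\lambda\le u$.

Fix $p\mid m$ and freeze the other variables on this torus. By the argument principle, $F$ has exactly $v_p(m)$ zeros $r_i$ in the disc $|z_p|<p^{-\eps}$. The part of $\sum'c_\lambda z^\lambda$ with negative powers of $z_p$ is therefore $\sum_i\log(1-r_i/z_p)$. So for each $k\ge1$, the sum of the terms with $v_p(\lambda)=-k$ is at most $v_p(m)/k\le m$ in absolute value on the whole torus. Fixing further exponents amounts to averaging over the torus against a character, which preserves this bound. Hence, for each integer vector $(k_p)_{p\mid m}$ with a negative entry,
\[
\Big|{\sum_{v_p(\lambda)=k_p\ (p\mid m)}}^{\!\!\!\!\prime}\ \ c_\lambda\lambda^{-s}\Big|\le m\qquad\text{on }\sigma=\eps .
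\]
By Mellin inversion on this line, with the weight $-W(u)\log(ux)$, these frequencies contribute $O(x^\eps\log2x)$ to $D_x(t)$. Only $(\log 3x)^{O(1)}$ vectors occur for $\lambda\le2x$, and none of the constants depends on $y$. Thus the non-integral frequencies contribute $O(x^{2\eps})$ in total, and $\{b_n\}$ fits $Z$.

Finally, $\sum|b_n|n^{-\sigma}<\infty$ for $\sigma>1/2$, by \eqref{eq: l2} and the Cauchy--Schwarz inequality. By the first part of Proposition \ref{prop: converse}, $Z$ has no points there.
\end{proof}

Together, the two propositions give the following criterion.

\begin{corollary}
Let $Z$ be admissible, and suppose that for each $\delta>0$ we have $n_\delta(t)=o(\ell(t))$ and $N_Z(\delta,T)\ll T^{1-\eta}$ for some $\eta>0$. Then $Z$ is a zero set if and only if some sequence $\{b_n\}_{n=2}^{\infty}$ fits $Z$.
\end{corollary}

\section{The main result: the necessary condition}
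\label{sec: necessary}

We now prove Theorem \ref{th: main}(i). Suppose that the set $\Omega$ of outcomes for which $Z$ is a zero set has positive outer probability. We must deduce \eqref{eq: necessary}.

Since $\Omega$ is not empty, Lemma \ref{lem: explicit} gives $\beta_j\le B$ and $N(\delta,T)\ll_\delta T\log T$. These statements are not random, so $\Phi_{x,\delta}$ is a well-defined continuous function for every outcome. The next lemma shows that it is unlikely to be close to a short Dirichlet polynomial.

\begin{lemma}
\label{lem: resample}
Let $0<\delta\le\sigma$, $x\ge1$, $M>0$, and let $\MS\subset[2,\infty)$ be finite. Suppose that there is a set $J$ of $R$ indices with $\beta_j\ge\sigma$ and $U\le T_j\le T$. Let $E$ be the event that some $D(t)=\sum_{\lambda\in\MS}d_\lambda\lambda^{-\I t}$ with $\sum|d_\lambda|^2\le M^2$ satisfies
\[
|D(t)-\Phi_{x,\delta}(t)|\le x^\sigma/10\qquad\text{for all }t\in[U,2T].
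\]
Then
\[
P(E)^2\ll_B\frac{M}{x^\sigma}\sqrt{\frac{\#\MS}{R}}+\frac{Rx^B}{U}.
\]
\end{lemma}

\begin{proof}
We may assume that $R\le U$. Replace the $\gamma_j$ with $j\in J$ by independent copies $\gamma_j'$, keep the other ordinates, and mark the resulting objects with a prime. Conditioning on the unchanged ordinates and using the Cauchy--Schwarz inequality, we find $P(E\cap E')\ge P(E)^2$.

Put $\phi_k(u)=x^{\beta_k-\I u}\hW(\beta_k-\I u)$. For $j\in J$,
\[
\Phi_{x,\delta}(\gamma_j)-\Phi'_{x,\delta}(\gamma_j)=\phi_j(0)+\sum_{k\in J\setminus\{j\}}\phi_k(\gamma_j-\gamma_k)-\sum_{k\in J}\phi_k(\gamma_j-\gamma_k').
\]
Here $\phi_j(0)\ge2x^\sigma/5$, while the absolute value of each other term has expectation $O(x^B/U)$. Let $\Sigma$ be the sum of the absolute values of these other terms over all $j\in J$. On $E\cap E'$, summation over $j$ gives
\[
\frac{Rx^\sigma}5\le\Big|\sum_{j\in J}(D-D')(\gamma_j)\Big|+\Sigma
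\le2M\Big(\sum_{\lambda\in\MS}\Big|\sum_{j\in J}\lambda^{-\I\gamma_j}\Big|^2\Big)^{1/2}+\Sigma .
\]
Since $\E\lambda^{-\I\gamma_j}\ll1/U$, each inner sum has second moment $O(R)$. The last expression therefore has expectation $O(M\sqrt{R\,\#\MS}+R^2x^B/U)$, and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}\textup{(i)}]
We apply the lemma twice. Each time we use the following consequence of Fatou's lemma: if $P(E)\to0$ along a sequence of values of $T$, then the outcomes for which $E$ holds for all large $T$ lie in a null set.

Fix $\sigma>0$, and take $\delta=\sigma/4$, $x=(\log T)^{2/\sigma}$, and $U=T/2$. For $|t|\le 2T$ the error in \eqref{eq: fit} is then $o(x^\sigma)$. By Lemma \ref{lem: explicit} and countable subadditivity, there are integers $m$ and $A$ such that, on a subset of $\Omega$ of positive outer probability, $E$ holds for all large $T$ with
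\[
\MS=\MS_m\cap[x/2,2x],\qquad\#\MS\le x^A,\qquad M=x^A.
\]
With $R=\lceil x^{3A}\rceil$, the bound of the lemma tends to $0$. Hence, for all large $T$, fewer than $R$ indices have $\beta_j\ge\sigma$ and $T/2\le T_j\le T$. We conclude that
\begin{equation}
\label{eq: crude}
N(\sigma,T)\ll(\log T)^{O_\sigma(1)}\qquad\text{for every }\sigma>0 .
\end{equation}

Proposition \ref{prop: thin} now applies to every outcome in $\Omega$. In particular all $\beta_j\le1/2$, which settles \eqref{eq: necessary} for $\sigma>1/2$. Let $\sigma\le1/2$ and $0<\delta<\sigma/2$, and choose
\[
x=(\log T)^{1/(\sigma-2\delta)},\quad\MS=\mathbb{N}\cap[x/2,2x],\quad M=x^\delta,\quad R=\lceil x^{1-2\sigma+3\delta}\rceil,\quad U=x^{B+2}.
\]
The error in \eqref{eq: fit} is $O(x^{\sigma-\delta})$ for $|t|\le2T$. By Proposition \ref{prop: thin}, for every outcome in $\Omega$ the event $E$ holds for all large $T$. The bound of the lemma is $O(x^{-\delta/2})$, so no set $J$ as in the lemma exists when $T$ is large. By \eqref{eq: crude},
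\[
N(\sigma,T)\le N(\sigma,U)+R\ll(\log\log T)^{O(1)}+(\log T)^{(1-2\sigma+3\delta)/(\sigma-2\delta)} .
\]
Taking $\delta$ small gives \eqref{eq: necessary}.
\end{proof}

\section{The main result: the construction}
\label{sec: sufficient}

The Riemann hypothesis enters through the following standard estimate.

\begin{lemma}[RH]
\label{lem: RH}
Let $w$ be smooth and supported on $[1/2,2]$. For $x\ge1$ and real $\tau$,
\[
\sum_n\Lambda(n)n^{-\I\tau}w(n/x)=x^{1-\I\tau}\widehat w(1-\I\tau)+O\big(\sqrt x\,\ell(\tau)\big),
\]
where the constant depends only on the $C^2$-norm of $w$.
\end{lemma}

\begin{proof}
Write the sum as a Mellin integral of $-\zeta'/\zeta$ and move the contour to $\sigma=-1/2$. The estimate follows from $\widehat w(s)\ll(1+|t|)^{-2}$, because $\zeta$ has $O(\ell(v))$ non-trivial zeros with ordinate in $[v,v+1]$ and all of them lie on $\sigma=1/2$.
\end{proof}

Fix a smooth $V:(0,\infty)\to[0,1]$ that vanishes on $(0,1]$ and equals $1$ on $[2,\infty)$. The next lemma plays the role of the convergence factors in Weierstrass's theorem. It allows us to assume that the real parts are bounded away from $0$.

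\begin{lemma}
\label{lem: glue}
Let $Z$ be an admissible multiset in $0<\sigma\le1/2$, and let $Z_k$, $k\ge1$, consist of its points with $2^{-k-1}<\beta\le2^{-k}$. If $\{b_n^{(k)}\}$ fits $Z_k$ for each $k$, then
\[
b_n=\sum_kb_n^{(k)}V(n/Y_k)
\]
fits $Z$, provided that each $Y_k\ge k$ is sufficiently large.
\end{lemma}

\begin{proof}
Let $D_x^{(k)}$ and $\widetilde D_x^{(k)}$ be the polynomials attached to $b^{(k)}_n$ and to $b^{(k)}_nV(n/Y_k)$. By \eqref{eq: fit}, $D^{(k)}_x(t)\ll_kx^{2^{-k}}\ell(t)$. For $u\in[1/2,2]$, the derivatives of $V(ux/Y_k)$ are bounded uniformly in $x$ and $Y_k$. On this interval we can therefore write $V(ux/Y_k)=\int\psi(\tau)u^{-\I\tau}\dif\tau$, with $\psi(\tau)\ll(1+|\tau|)^{-2}$ uniformly. Thus
\[
\widetilde D^{(k)}_x(t)=\int\psi(\tau)x^{\I\tau}D_x^{(k)}(t+\tau)\dif\tau\ll_kx^{2^{-k}}\ell(t),
\]
with a constant independent of $Y_k$. Since $\widetilde D_x^{(k)}=0$ for $x\le Y_k/2$, taking $Y_k$ large gives $|\widetilde D_x^{(k)}(t)|\le2^{-k}x^{2^{1-k}}\ell(t)$ for all $x$ and $t$.

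Given $\delta$, the indices with $2^{1-k}\le\delta$ contribute at most $x^\delta\ell(t)$ to $D_x$ and nothing to $\Phi_{x,\delta}$. For each of the finitely many other $k$, only finitely many coefficients were changed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}\textup{(ii)}]
Condition \eqref{eq: sufficient} forces $\beta_j\le1/2$. The expected number of pairs of points with real parts at least $\delta$ and ordinates within distance $2$ is $\ll\sum_{\beta_j\ge\delta}N(\delta,T_j)/T_j<\infty$. Hence, almost surely,
\begin{equation}
\label{eq: separated}
n_\delta(t)\ll_\delta1\qquad\text{for every }\delta>0 .
\end{equation}
By Proposition \ref{prop: converse}, it suffices to find, almost surely, a sequence supported on the prime powers that fits $Z$. The resulting series $f$ then has multiplicative coefficients. Should its abscissa of convergence be negative, we multiply it by $(1-2^{\I t_0-s})^{-1}$, where $f(\I t_0)\ne0$, which makes the abscissa equal to $0$.

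By Lemma \ref{lem: glue} we may assume that $\beta_j\ge\beta_0>0$ for all $j$. As $N$ is monotone and $\kappa$ is continuous, \eqref{eq: sufficient} then holds uniformly for $\beta_0\le\sigma\le1/2$. Put $\rho_j=\beta_j+\I\gamma_j$ and define
\[
b_n=\Lambda(n)\sum_jn^{\rho_j-1}V(n/X_j),\qquad X_j=(\log T_j)^{1/\beta_j}.
\]
Only $n^{O(1)}$ terms of this sum are non-zero. With $w_j(u)=u^{\beta_j-1}W(u)V(ux/X_j)$, whose derivatives are uniformly bounded, we have
\[
D_x(t)=\sum_jK_j(t-\gamma_j),\qquad K_j(\tau)=x^{\beta_j-1}\sum_n\Lambda(n)n^{-\I\tau}w_j(n/x).
\]
The main term that Lemma \ref{lem: RH} assigns to $K_j(\tau)$ is
\[
I_j(\tau)=x^{\beta_j-\I\tau}\widehat w_j(1-\I\tau)\ll x^{\beta_j}(1+|\tau|)^{-2}.
\]
If $X_j\le x/4$, then $I_j(t-\gamma_j)=x^{\rho_j-\I t}\hW(\rho_j-\I t)$. If $X_j>x/4$, then $x^{\beta_j}\ll\ell(\gamma_j)$. By \eqref{eq: separated}, it follows that $\sum_jI_j(t-\gamma_j)=\Phi_{x,\beta_0}(t)+O(\ell(t))$. It remains to prove that, almost surely,
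\begin{equation}
\label{eq: goal}
\sum_{X_j<2x}(K_j-I_j)(t-\gamma_j)\lessapprox\ell(t)\qquad(x\ge1,\ t\in\mathbb{R}).
\end{equation}
Here and below, $a\lessapprox b$ means $a\ll_\eps x^\eps b$ for every $\eps>0$. The constant may depend on the one in \eqref{eq: separated}.

For bounded $x$ this is clear. Let $x$ be large and put $H=\ell(t)\log^2x$. For each fixed pair $(x,t)$, we shall prove \eqref{eq: goal} outside an event of probability $O(\e^{-H}\log^2x)$. This suffices. Indeed, the left-hand side has partial derivatives $x^{O(1)}$, so for $2^k\le x<2^{k+1}$ we need only consider a grid of points $(x,t)$ of mesh $2^{-O(k)}$. The probabilities are summable over all these grids, and the Borel--Cantelli lemma applies.

Split the indices with $X_j<2x$ into $O(\log^2x)$ classes $J$, defined by
\[
\beta\le\beta_j<\beta+\frac1{\log x},\qquad L\le\log T_j<2L,
\]
where $\beta_0\le\beta\le1/2$ and $1\le L\ll x^\beta$. The size $R$ of such a class satisfies
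\begin{equation}
\label{eq: R}
R\lessapprox L^{\kappa(\beta)}\ll x^{1-2\beta}.
\end{equation}
The random variables $\xi_j=x^{1/2-\beta}(K_j-I_j)(t-\gamma_j)$, $j\in J$, are independent. Trivially $\xi_j\ll\sqrt x$, and by Lemma \ref{lem: RH}
\begin{equation}
\label{eq: xi}
\xi_j\ll\ell(t)+L .
\end{equation}
We must show that, outside an event of probability $O(\e^{-H})$,
\begin{equation}
\label{eq: class}
\sum_{j\in J}\xi_j\lessapprox x^{1/2-\beta}H .
\end{equation}
If $L\le\log^3x$, then $R\lessapprox1$ and \eqref{eq: xi} is enough. So assume that $L>\log^3x$, and put $k_0=\lfloor L/\log2x\rfloor\gg\log^2x$.

We first treat the typical values of the $\xi_j$. The higher prime powers contribute $O(1)$ to $\xi_j$. The primes contribute $\sum_{p\le2x}d_pp^{\I\gamma_j}$, with $\sum|d_p|^2\ll\log x$. For $1\le k\le k_0$ we have $(2x)^k\le T_j$, so \eqref{eq: MVT}, applied to the $k$th power, bounds the $2k$th moment of this sum by $O(k!(\sum|d_p|^2)^k)$. The $2k$th moment of the term coming from $I_j$ is at most $O(x)^k/T_j$. Hence, for a constant $C$,
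\[
\E|\xi_j|^{2k}\le(Ck\log x)^k\qquad(1\le k\le k_0).
\]
Termwise integration also gives $\E\xi_j\ll\sqrt x/T_j$.

Call $j$ \emph{exceptional} if $|\xi_j|>\e\sqrt{Ck_0\log x}$. This has probability at most $\e^{-2k_0}$. Let $\xi_j'=0$ if $j$ is exceptional, and $\xi'_j=\xi_j$ otherwise. Then $\E|\xi_j'|^{2k}\le(\e^2Ck\log x)^k$ for all $k\ge1$, and $\sum_j|\E\xi_j'|\ll R\sqrt x\,\e^{-2k_0}\ll1$. Hoeffding's inequality for sub-Gaussian variables \cite[Sections 2.5--2.6]{Vershynin} and \eqref{eq: R} show that, outside an event of probability $O(\e^{-H})$,
\[
\sum_{j\in J}\xi_j'\ll\sqrt{RH\log x}\lessapprox x^{1/2-\beta}H .
\]

Now let $h$ be the number of exceptional indices, and let $S$ be the absolute value of the sum of the corresponding $\xi_j$. For an integer $h_0\ge1$ we have $P(h\ge h_0)\le(R\e^{-2k_0})^{h_0}\le\e^{-k_0h_0}$. So $h<H/k_0$ outside an event of probability at most $\e^{-H}$. If $h=0$ we are done. Otherwise $L\lessapprox H$, and by \eqref{eq: xi}
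\begin{equation}
\label{eq: first bound}
S\lessapprox hH,\qquad h\lessapprox\min\{R,\,H/L\}.
\end{equation}
Put $\mu=\max\{\beta,3\beta-1/2\}$. If $L\le x^{\mu/2}$, then $R\lessapprox L^{(1-2\beta)/\mu}\le x^{1/2-\beta}$, and \eqref{eq: class} follows.

Suppose finally that $L>x^{\mu/2}$. Here we argue as in the Hal\'asz--Montgomery method. With $j$ and $j'$ running over the exceptional indices, the Cauchy--Schwarz inequality, Lemma \ref{lem: RH}, and \eqref{eq: separated} give
\begin{align*}
\Big|\sum_jK_j(t-\gamma_j)\Big|^2
&\ll x\sum_n\Lambda(n)\Big|\sum_jx^{\beta_j-1}w_j(n/x)n^{\I\gamma_j}\Big|^2\\
&\ll x^{2\beta-1}\sum_{j,j'}\Big(\frac{x}{(1+|\gamma_j-\gamma_{j'}|)^2}+\sqrt x\,L\Big)
\ll x^{2\beta-1}\big(hx+h^2\sqrt x\,L\big).
\end{align*}
Since also $\sum_j|I_j(t-\gamma_j)|\ll x^\beta$, we obtain
\[
S\ll\sqrt{hx}+hx^{1/4}L^{1/2}\lessapprox(Hx/L)^{1/2}+H(x/L^2)^{1/4}.
\]
On the other hand, $S\lessapprox H^2/L$ by \eqref{eq: first bound}. Using $\min\{a,b+c\}\le a^{1/3}b^{2/3}+c$, we arrive at
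\[
S\lessapprox H(x/L^2)^{1/3}+H(x/L^2)^{1/4}.
\]
As $x/L^2\le x^{1-\mu}\le x^{3(1/2-\beta)}$, this proves \eqref{eq: class} and completes the proof.
\end{proof}

For thinner sets no randomness is needed.

\begin{corollary}[RH]
Every multiset $Z$ in $\sigma>0$ with $n_\delta(t)\ll_\delta1$ and $N_Z(\sigma,T)\ll_{\sigma,\eps}(\log T)^{\frac1{2\sigma}-2+\eps}$ for all $\delta,\sigma,\eps>0$ is a zero set.
\end{corollary}

\begin{proof}
All real parts are at most $1/4$. Repeat the construction with $\ell(\gamma_j)$ in place of $\log T_j$. Now $R\lessapprox x^{1/2-2\beta}$, and $\xi_j\ll x^\beta\ell(t)$ by \eqref{eq: xi}. Thus \eqref{eq: class} follows from the triangle inequality.
\end{proof}

\begin{remark}
\label{rem: gap}
The loss for $1/4<\sigma<1/2$ comes entirely from the factor $\ell(\tau)$ in Lemma \ref{lem: RH}. The random primes of \cite{BV} satisfy the corresponding estimate with $\ell(\tau)^{1/2}$. Suppose that the ordinary primes satisfied it with error $O(x^{1/2+\eps}\ell(\tau)^{1/2})$, which is not known. Then \eqref{eq: first bound} would become $S\lessapprox h\sqrt H\lessapprox H\sqrt{R/L}$, which gives \eqref{eq: class} whenever $R\lessapprox x^{1-2\beta}$. Condition \eqref{eq: necessary} would then be sufficient in the whole range.
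\end{remark}

\section{Balazard's question with prescribed zeros}
\label{sec: applications}

\begin{proof}[Proof of Corollary \ref{cor: finite}]
The condition is necessary by Proposition \ref{prop: thin}. Conversely, each set $Z_k$ in Lemma \ref{lem: glue} is finite and lies in $\sigma\le1/2$, so $b_n^{(k)}=\Lambda(n)\sum_{\rho\in Z_k}n^{\rho-1}$ fits $Z_k$ by Lemma \ref{lem: RH}. Now apply Lemma \ref{lem: glue} and Proposition \ref{prop: converse}.
\end{proof}

To obtain coefficients $\pm1$ we round at random, in the spirit of \cite{DMV,BV}.

\begin{proof}[Proof of Corollary \ref{cor: signs}]
The preceding proof yields a sequence $b_n=\Lambda(n)n^{-1/2}r(n)$ that fits $Z-1/2$, where
\[
r(n)=\sum_kV(n/Y_k)\sum_{\rho\in Z,\ 2^{-k-1}<\beta-1/2\le2^{-k}}n^{\rho-1}.
\]
The numbers $r(n)$ are real. Since each inner sum tends to $0$, we can take the $Y_k$ so large that $|r(n)|\le1/2$ for all $n$. Choose independent signs $\chi(p)$ with mean $-r(p)$, extend $\chi$ completely multiplicatively, and set $b_n^*=-\Lambda(n)\chi(n)n^{-1/2}$.

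Consider $\sum_n(b_n^*-b_n)n^{-\I t}W(n/x)$. The higher prime powers contribute $O(1)$. By Hoeffding's inequality, the primes contribute $O(\sqrt{H\log x})$ outside an event of probability $O(\e^{-H})$, where again $H=\ell(t)\log^2x$. The grid argument used for \eqref{eq: goal} shows that $\{b_n^*\}$ almost surely fits $Z-1/2$. By Proposition \ref{prop: converse}, $L(s,\chi)=\sum\chi(n)n^{-s}$ then converges for $\sigma>1/2$, and its zeros there are exactly $Z$.

It remains to show that the abscissa is almost surely not smaller than $1/2$. Otherwise, for an independent copy $\chi'$, the quotient $L(s,\chi)/L(s,\chi')$ would be meromorphic at $s=1/2$ with positive probability. For $\sigma>1/2$, its logarithm is almost surely $S(\sigma)+O(1)$, where $S(\sigma)=\sum_p(\chi(p)-\chi'(p))p^{-\sigma}$. On this event we would thus have $S(\sigma)=\nu\log(\sigma-1/2)+O(1)$ as $\sigma\to1/2^+$, for some integer $\nu$. The variance of $S(\sigma)$ is $\asymp|\log(\sigma-1/2)|$. So $|S(\sigma)|$, divided by its standard deviation, would tend to $0$ or to $\infty$ with positive probability. This contradicts the central limit theorem.
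\end{proof}

\begin{thebibliography}{99}

\bibitem{Alpoge} L.~Alp\"oge (with Claude), announcement of a proof of the Riemann hypothesis for Dirichlet $L$-functions, with a Lean formalization, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

\bibitem{BR} I.~Bochkov, R.~Romanov, \emph{On zeroes and poles of Helson zeta functions}, J.\ Funct.\ Anal.\ \textbf{282} (2022), Article 109398.

\bibitem{BKP} F.~Broucke, A.~Kouroupis, K.-M.~Perfekt, \emph{A note on Bohr's theorem for Beurling integer systems}, Math.\ Ann.\ \textbf{389} (2024), 4319--4333.

\bibitem{BV} F.~Broucke, J.~Vindas, \emph{A new generalized prime random approximation procedure and some of its applications}, arXiv:2102.08478.

\bibitem{DMV} H.~G.~Diamond, H.~L.~Montgomery, U.~M.~A.~Vorhauer, \emph{Beurling primes with large oscillation}, Math.\ Ann.\ \textbf{334} (2006), 1--36.

\bibitem{Liu} B.~Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

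\bibitem{MP} J.~Maynard, K.~Pratt, \emph{Half-isolated zeros and zero-density estimates}, Int.\ Math.\ Res.\ Not.\ IMRN (2024).

\bibitem{MVHilbert} H.~L.~Montgomery, R.~C.~Vaughan, \emph{Hilbert's inequality}, J.\ London Math.\ Soc.\ (2) \textbf{8} (1974), 73--82.

\bibitem{MVbook} H.~L.~Montgomery, R.~C.~Vaughan, \emph{Multiplicative number theory. I. Classical theory}, Cambridge University Press, Cambridge, 2007.

\bibitem{MVo} H.~L.~Montgomery, U.~M.~A.~Vorhauer, \emph{Some unsolved problems in harmonic analysis as found in analytic number theory}, 2000.

\bibitem{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Seip} K.~Seip, \emph{Universality and distribution of zeros and poles of some zeta functions}, J.\ Anal.\ Math.\ \textbf{141} (2020), 331--381.

\bibitem{Vershynin} R.~Vershynin, \emph{High-dimensional probability}, Cambridge University Press, Cambridge, 2018.

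\end{thebibliography}
\end{document}
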